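\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathsf{N}}
\begin{document}

\title{The Capacity Region of the Gaussian Z-Interference Channel with Conferencing Encoders to Within Half a Bit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The real Gaussian Z-Interference Channel (GZIC) is studied when its encoders confer over two rate-limited links. For all channel parameters and link capacities, the capacity region is determined with no loss for the interference-free user and a loss of at most half a bit for the other user. The sum-capacity is therefore known within half a bit. The previous gaps were $(1,1.71)$ bits and $2$ bits, respectively. At high signal-to-noise ratio, a lattice scheme and two Gaussian schemes make the gap tend to zero, uniformly in the link capacities, except at two critical interference exponents. For weak interference and a single link used for relaying, the uniform gap is reduced to $0.21$ bit; this includes the channel without cooperation. The main new converse applies the concavity of entropy power to an auxiliary noisy receiver.
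\end{abstract}

\section{Introduction}
A transmitter that learns part of its neighbor's message can relay that part or cancel the interference it causes. When the links between the transmitters have finite capacities, both uses must be balanced against Han-Kobayashi rate splitting \cite{HK}. Without cooperation, rate splitting comes within half a bit per user and real dimension of the capacity region \cite{ETW}. This paper shows that the GZIC with an arbitrary conference can be approximated at least as accurately.

\textbf{\emph{Prior Works}}.
Conferencing encoders were introduced by Willems \cite{Willems}. Bagheri, Motahari, and Khandani \cite{BMK} approximated the capacity region of the GZIC with conferencing encoders within $1$ bit for User~1 and $1.71$ bits for User~2, and the sum-capacity within $2$ bits. Their paper is the closest earlier work, and no smaller gap valid for all parameters appears to be known. For the complex two-sided channel, Wang and Tse \cite{WT} obtained $\log 90\approx6.5$ bits per user. If one link is unlimited and the other is absent, the model is a cognitive channel. Its capacity region is known for weak interference \cite{WVA,JV}, and within half a bit per real dimension in general \cite{RTD}.

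For the GZIC without cooperation, Sato's bound \cite{Sato} was sharpened by Polyanskiy and Wu \cite{PW}, following Costa's idea \cite{CostaIC} of using the concavity of entropy power. Gohari and Nair \cite{GN} obtained further bounds from auxiliary receivers. The preprint \cite{Kh} argues that Gaussian codebooks are optimal without cooperation; it is not used here.

\textbf{\emph{Contributions and Relation to Previous Works}}.
Three results are proved.
\begin{enumerate}
\item The gap is at most $(0,\frac12)$ for \emph{all} parameters (Theorem~\ref{th:main}).
\item Let $P_1=P$, $a^2P_1=P^\alpha$, and $P_2=P^\beta$, with $\beta>0$ and $\alpha\notin\{\beta,\beta+1\}$. The gap for the whole region tends to zero as $P\to\infty$, at an explicit rate that does not depend on the link capacities (Theorem~\ref{th:high}).
\item For $a<1$ and $C_{12}=0$, the gap is at most $(0,\frac12\log\frac43)$ (Theorem~\ref{th:relay}). In particular, this improves the gap of \cite{ETW} for the weak GZIC without cooperation.
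\end{enumerate}
The converse borrows the concavity argument of \cite{CostaIC,PW} and the auxiliary-receiver viewpoint of \cite{GN}. Its new inequality, (\ref{u4}), couples the two conference constraints through one input correlation. The layering of the Gaussian schemes follows \cite{BMK,WT}, with dirty paper coding \cite{DPC} added. The lattice scheme builds on modulo-lattice precoding \cite{ESZ} and its distributed forms \cite{PZEK,HC}. Its new step is to return the carry of the modulo operation over the reverse link.

Section~\ref{s:model} gives the model and Section~\ref{s:upper} the upper bounds. Sections~\ref{s:uni} and~\ref{s:bi} treat unidirectional and bidirectional cooperation, and Section~\ref{s:high} treats high signal-to-noise ratio (SNR). The longer proofs are in the appendices.

\textbf{\emph{Notation}}.
Logarithms are binary, $\C(x)=\frac12\log(1+x)$, and $x^+=\max\{x,0\}$. For a random vector $X$ in $\mathbb R^n$, the conditional entropy power is $\N(X|W)=2^{2h(X|W)/n}/(2\pi e)$. The symbol $G$ denotes a standard Gaussian vector independent of everything else.

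\section{System Model and Preliminaries}\label{s:model}
The channel is
\[
Y_1=X_1+N_1,\qquad Y_2=aX_1+X_2+N_2,
\]
with independent standard Gaussian noises and block power constraints $P_1,P_2$. It is assumed that $a,P_1,P_2>0$, since the other cases are classical. Encoder $i$ has a uniform message $m_i$ for Receiver $i$, and the messages are independent.

Before a block of length $n$, the encoders confer for any number of rounds. Each conference symbol is a function of the sender's message and the symbols it has received. The alphabet sizes used from Encoder $i$ to Encoder $j$ have product at most $2^{nC_{ij}}$.

Following \cite{BMK}, $\R(\Delta_1,\Delta_2)$ is called \emph{achievable} if, for every $(R_1,R_2)$ in the upper bound region, the schemes achieve a pair $(R_1',R_2')$ with $R_i'\ge R_i-\Delta_i$. A number $F$ is called \emph{attainable at $R_1$} if $(R_1,\frac12\log\max\{F,1\})$ lies in the capacity region.

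Define
\[
A=a^2(1+P_1),\quad \nu=1-a^2,\quad Q=P_2+\nu,\quad \Sigma_0=A+Q=1+a^2P_1+P_2,\quad k=2^{2C_{21}}.
\]
For $0\le R_1\le\C(P_1)$, define also
\[
b=a^2\,2^{2(R_1-C_{12})^+},\quad B=\max\{a^22^{2R_1},A/k\},\quad K=B/b,\quad u=(1+P_1)2^{-2R_1}-1.
\]
Then $a^2\le b\le B\le A$ and $0\le u\le P_1$. Three known facts are used.

\emph{Fact 1 (entropy power).} Let $W$ be finite-valued, and let $X$ have finite variance and finite $h(X|W)$. Then $\phi(t)=\N(X+\sqrt tG|W)$ is concave, and $\phi(t)\ge\phi(s)+t-s$ for $t\ge s\ge0$. For constant $W$, these are Costa's theorem \cite{CostaEPI} and the entropy power inequality. The general case follows because weighted geometric means are increasing, concave, and superadditive.

\emph{Fact 2 (dirty paper coding \cite{DPC}).} Let $Y=X+S+N$ with independent Gaussian terms, where $X$ and $N$ have variances $P$ and $\sigma^2$. Then $U=X+\frac{P}{P+\sigma^2}S$ satisfies $I(U;Y)-I(U;S)=\C(P/\sigma^2)$. An encoder that knows $S$ achieves this rate with bins of rate $I(U;S)$.

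\emph{Fact 3 (nested lattices \cite[Theorems 2 and 3]{OE}).} For finitely many positive numbers $\ell_i$, there are sequences of lattices $\Lambda_i\subset\mathbb R^n$, with Voronoi regions $\mathcal V_i$, such that:
\begin{itemize}
\item If $\ell_i\ge\ell_j$, then $\Lambda_i\subseteq\Lambda_j$, and the rate of $\Lambda_j\cap\mathcal V_i$ tends to $\frac12\log(\ell_i/\ell_j)$.
\item The second moment of $\Lambda_i$ per dimension tends to $\ell_i$.
\item Let $N$ be a linear combination of white Gaussian noise and an independent vector uniform on some $\mathcal V_i$, with limiting variance $\sigma^2$ per dimension. With probability tending to one, $\|N\|^2/n\le\sigma^2+o(1)$, and $N\in\mathcal V_j$ whenever $\sigma^2<\ell_j$.
\end{itemize}

In the achievability proofs it suffices to meet the power and conference constraints within a factor $1+\eta+o(1)$, for arbitrarily small $\eta>0$. The excess is removed by appending $2\eta n$ silent channel uses. A codeword of atypically large power is replaced by zero.

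\section{Upper Bounds}\label{s:upper}
\begin{lemma}\label{l:upper}
For every pair $(R_1,R_2)$ in the capacity region, there is $c\in[0,a\sqrt{P_1P_2}]$ such that, with
\[
\Sigma=\Sigma_0+2c,\quad D=\Sigma\,2^{-2R_2},\quad
V=\frac{a^2P_1(1+P_2)-c^2}{\Sigma},\quad
V_t=\frac{A(P_2+t)-c^2}{\Sigma+t-\nu},
\]
the following inequalities hold:
\begin{align}
R_1&\le\C(P_1),\qquad R_2\le\C(P_2)+C_{21},\label{u1}\\
D&\ge\min\{b+\nu,\;b/a^2\},\label{u2}\\
D&\ge B/(a^2+V),\label{u3}\\
D&\ge(1-\nu/t)\,b+\nu B/V_t &&\text{for all } t\ge\nu,\text{ if } a<1,\label{u4}\\
2^{2R_2}&\le(1+a^2u/t)(1+P_2+t)&&\text{for all } 0<t\le a^2.\label{u5}
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{a:upper}.
\end{IEEEproof}

The parameter $c$ is the covariance of $aX_1$ and $X_2$, up to sign. A larger $c$ increases the received power $\Sigma$, but decreases $V$ and $V_t$. Inequalities (\ref{u2}) and (\ref{u3}) are versions of the bounds in \cite{Sato,BMK} that retain this trade-off.

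The minimum in (\ref{u2}) is $b+\nu$ for $a\le1$ and $b/a^2$ for $a\ge1$. Hence $D\ge1$. Equivalent forms of (\ref{u3}) and (\ref{u4}) are
\begin{align}
B\,2^{2R_2}&\le A(Q+2a^2)-(c-a^2)^2,\label{u3b}\\
2^{-2R_2}&\ge\Big(1-\frac\nu t\Big)\frac b\Sigma+\frac{\nu B}{A(P_2+t)-c^2}\Big(1+\frac{t-\nu}{\Sigma}\Big).\label{u4b}
\end{align}

For the relaying scenario, a variant with two power parameters is used.

\begin{lemma}\label{l:upper2}
Let $a<1$ and $C_{12}=0$. For every pair in the capacity region, there are $P_i'\in[0,P_i]$ such that, with
\[
\Sigma'=1+a^2P_1'+P_2',\qquad
\Sigma^*=\min\Big\{k\Sigma',\ \Sigma'+\big(a\sqrt{P_1-P_1'}+\sqrt{P_2-P_2'}\big)^2\Big\},
\]
one has
\begin{align}
R_1&\le\C(P_1'),\qquad 2^{2R_2}\le\min\Big\{k(1+P_2'),\ \frac{\Sigma^*}{b+\nu}\Big\},\label{r1}\\
2^{-2R_2}&\ge\Big(1-\frac\nu t\Big)\frac b{\Sigma^*}+\frac{\nu}{k(P_2'+t)}\qquad\text{for all } t\ge\nu.\label{r2}
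\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{a:upper}.
\end{IEEEproof}

\section{Unidirectional Cooperation}\label{s:uni}
The effect of the concavity bound is easiest to see when $C_{12}=0$ and $a<1$. The signaling is
\begin{equation}\label{sig0}
X_1=\sqrt{P_1-P_1'}\,X_0+X_c+X_{1p},\qquad X_2=\sqrt{P_2-P_2'}\,X_0+X_{2p}.
\end{equation}
Both encoders send the unit-power codeword $X_0$ to Receiver~2. Encoder~1 precodes against it, as in \cite{WVA,JV}. The common layer $X_c$ carries bits of both users, while $X_{1p}$ and $X_{2p}$ are private.

\begin{theorem}\label{th:relay}
If $a<1$ and $C_{12}=0$, then $\R(0,\frac12\log\frac43)$ is achievable with respect to Lemma~\ref{l:upper2}. If also $C_{21}=0$, then $\frac43$ can be replaced by $\min\{\frac43,\,1+P_2^{-1/2}\}$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{a:relay}.
\end{IEEEproof}

\section{Bidirectional Cooperation}\label{s:bi}
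From now on, both link capacities are arbitrary. Fix $R_1\le\C(P_1)$.

\subsection{Very Strong Interference: $a^2\ge1+P_2$}
Here $Q\le0$, and only the link from Encoder~2 is used.

\begin{lemma}\label{l:strong}
If $Q\le0$, then $\min\{1+P_2+a^2u,\ k(1+P_2)\}$ is attainable at $R_1$.
\end{lemma}
\begin{IEEEproof}
Encoder~1 sends its own message with power $P_1-u$ and relays bits of User~2 with power $u$. Receiver~1 treats the relayed signal as noise and obtains the rate $\C(\frac{P_1-u}{1+u})=R_1$. Receiver~2 can decode the same codeword, because
\[
\frac{a^2(P_1-u)}{1+P_2+a^2u}\ge\frac{P_1-u}{1+u}.
\]
It then decodes the relayed bits at rate $\min\{C_{21},\C(\frac{a^2u}{1+P_2})\}$, and finally $X_2$ at rate $\C(P_2)$.
\end{IEEEproof}

\subsection{Partial Zero-Forcing with Dirty Paper Coding: $a^2<1+P_2$}
A pair $(\xi,Z)$ is called \emph{admissible} if
\[
\xi\ge a^2,\qquad Z\ge0,\qquad \xi+Z\le\min\{B,K\xi\}.
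\]
For such a pair, put
\[
d=\frac{B(\xi+\nu)}{\xi+Z},\quad
r_p=\tfrac12\log\frac{\xi}{a^2},\quad
r_z=\tfrac12\log\frac{\xi+Z}{\xi},\quad
r_u=\tfrac12\log\frac{B}{\xi+Z},\quad
r_r=\tfrac12\log\frac AB.
\]
User~1 splits its message into three parts, of rates $r_p$, $\min\{r_z,C_{12}\}$, and $r_u$. Only the second part is sent to Encoder~2. Since $r_p+r_z+r_u=\frac12\log(B/a^2)$ and $r_p+r_u\ge\frac12\log(b/a^2)$, one has
\begin{equation}\label{split}
r_p+\min\{r_z,C_{12}\}+r_u\ge R_1,\qquad r_r\le C_{21}.
\end{equation}

The signaling is
\begin{equation}\label{sig}
X_1=X_c+X_{1z}+X_{1p},\qquad X_2=X_{2p}-\kappa aX_{1z}.
\end{equation}
The signals $aX_c$, $aX_{1z}$, $aX_{1p}$, and $X_{2p}$ have powers $A-\xi-Z$, $Z$, $\xi-a^2$, and $P_2-\kappa^2Z$. Encoder~2 subtracts a fraction $\kappa$ of the known interference and precodes against the rest.

\begin{lemma}\label{l:inner}
Let $(\xi,Z)$ be admissible. If $\kappa\ge0$, $\kappa^2Z\le P_2$, and $2\kappa Z\le Q$, then
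\begin{equation}\label{F}
F=\frac1d\cdot\frac{(\xi+Q-\kappa^2Z)(\Sigma_0-2\kappa Z)}{\xi+Q+(1-2\kappa)Z}
\end{equation}
is attainable at $R_1$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{a:main}.
\end{IEEEproof}

\subsection{Choice of Parameters and the Half-Bit Gap}
Let $(R_1,R_2,c)$ satisfy Lemma~\ref{l:upper}. The powers are matched to the upper bound as follows:
\begin{equation}\label{match}
(\xi,Z)=\begin{cases}
\big(a^2,\ (B/D-a^2)^+\big),& D\ge b/a^2,\\[2pt]
\Big(\dfrac{\nu b}{D-b},\ \dfrac{\nu(B-b)}{D-b}\Big),& D<b/a^2.
\end{cases}
\end{equation}
This pair is admissible and has $d\le D$. In the first case, this follows from $D\ge b/a^2\ge1$. In the second case, (\ref{u2}) gives $b+\nu\le D<b/a^2$. Consequently $\nu>0$, $a^2<\xi\le b$, $\xi+Z=K\xi\le B$, and $d=D$.

Five scenarios are distinguished, each excluding those before it.
\begin{enumerate}
\item[A.] $Q\le0$: Lemma~\ref{l:strong} is used.
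\item[B.] $D\ge b/a^2$: the matched pair is used with $\kappa=0$.
\item[C.] $P_2\le\nu$: the matched pair is used with $\kappa=0$.
\item[D.] $Z\le Q$: the matched pair is used with $\kappa=\frac12$.
\item[E.] $Z>Q$: the power $Z$ is reduced to $\frac34Q$, and $\kappa=\frac23$.
\end{enumerate}

\begin{theorem}\label{th:main}
For all $a,P_1,P_2,C_{12},C_{21}$, $\R(0,\frac12)$ is achievable with respect to Lemma~\ref{l:upper}. That is, if $(R_1,R_2)$ satisfies (\ref{u1})--(\ref{u5}) for some $c\in[0,a\sqrt{P_1P_2}]$, then $(R_1,(R_2-\frac12)^+)$ lies in the capacity region. In particular, the sum-capacity is determined within half a bit.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{a:main}.
\end{IEEEproof}

\section{Vanishing Gap at High SNR}\label{s:high}
In (\ref{sig}), Encoder~2 either spends power on subtraction or leaves interference that hinders the decoding of $X_c$. When $a^2P_1\gg P_2$, lattices avoid both losses. Encoder~2 subtracts the known interference modulo a lattice and returns the carry to Encoder~1. The two signals then add up, modulo a coarser lattice, to the message of User~2.

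\begin{lemma}\label{l:lattice}
If $(\xi,Z)$ is admissible and $\xi+Z\le P_2$, then $(A-\xi)/d$ is attainable at $R_1$.
\end{lemma}

\begin{theorem}\label{th:high}
Let $0<\varepsilon<1$ and $\Delta=\log\frac{1+\varepsilon}{1-\varepsilon}$. The following hold with respect to Lemma~\ref{l:upper}, for all $C_{12}$ and $C_{21}$.
\begin{enumerate}
\item[(a)] If $a^2P_1\le\varepsilon^2(1+P_2)$, then $\R(0,\Delta)$ is achievable.
\item[(b)] If $1+P_2\le\varepsilon^2a^2P_1$ and $1+a^2\le\varepsilon^2P_2$, then $\R(0,\Delta)$ is achievable.
\item[(c)] If $1+P_2\le\varepsilon^2a^2\min\{1,P_1\}$, then $\R(\Delta,\Delta)$ is achievable.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{a:high} for the lemma and the theorem.
\end{IEEEproof}

Take $P_1=P$, $a^2P_1=P^\alpha$, and $P_2=P^\beta$ with $\beta>0$. The three cases cover $\alpha<\beta$, $\beta<\alpha<\beta+1$, and $\alpha>\beta+1$, respectively. In each of them, $\varepsilon$ can be taken to decay as a power of $P$. Thus the capacity region is determined up to $o(1)$ bits.

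\section{Conclusion}
For the GZIC with conferencing encoders, the uniform gap has been reduced from $(1,1.71)$ to $(0,\frac12)$ bit. The gap vanishes at high SNR unless $P_2$ is comparable to $a^2P_1$ or to $a^2$. In these two situations, a signal relayed by Encoder~1 arrives at the level of $X_2$, and coherent combining can gain a constant. The schemes of Sections~\ref{s:bi} and~\ref{s:high} do not exploit this gain. The exact capacity region is not determined here, and the constant $\frac12$ is not claimed to be the best possible.

\appendices
\section{Proof of the Upper Bounds}\label{a:upper}
Both regions are closed, and a pair stays in them when a rate is decreased. By Fano's inequality, it therefore suffices to fix a code and prove the bounds for $R_i=\frac1nI(m_i;Y_i)$. Here all signals are vectors of length $n$, and variances are averaged over time.

\subsection{Basic Estimates}
Let $W$ be the conference transcript. The message pairs that produce a given transcript form a product set. Hence $(m_1,X_1)$ and $(m_2,X_2)$ are independent given $W$ \cite{Willems}. Given its own message, an encoder's outgoing symbols are determined by the incoming ones. Thus $H(W|m_2)\le nC_{12}$ and $H(W|m_1)\le nC_{21}$.

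Let $c$ be the covariance of $aX_1$ and $X_2$. Their covariance matrix is at most
\[
\begin{pmatrix}a^2P_1&c\\ c&P_2\end{pmatrix}
\]
in the semidefinite order, so every variance below may be bounded using this matrix. For the moment, $c$ may be negative. Replacing it by $|c|$ at the end only weakens (\ref{u2}), (\ref{u3b}), and (\ref{u4b}).

Let $P_i'$ be the average conditional variance of $X_i$ given $W$. Since $\mathbb E[X_2|W]=\mathbb E[X_2|W,X_1]$, comparison with linear estimation from $X_1$ gives
\begin{equation}\label{cv}
P_2'\le P_2-c^2/(a^2P_1)\le P_2-c^2/A.
\end{equation}

Put $S=aY_1$ and $E=\N(aX_1+N_2|W)=\N(Y_2|m_2,W)$. One has
\[
nR_1\le I(m_1;Y_1|m_2)\le nC_{12}+I(m_1;Y_1|m_2,W).
\]
Together with $\N(S|W)\ge a^2$, this gives
\begin{equation}\label{b1}
\N(S|m_2)\ge a^22^{2R_1},\qquad \N(S|W)=\N(S|m_2,W)\ge b.
\end{equation}
By the definition of $R_2$,
\begin{equation}\label{b2}
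E\le\N(Y_2|m_2)=2^{-2R_2}\N(Y_2)\le D.
\end{equation}
Moreover, $I(m_2;W)\le I(m_2;W|m_1)\le nC_{21}$ and $I(m_2;Y_2|W)\le I(X_2;Y_2|W,X_1)\le n\C(P_2')$. Therefore
\begin{equation}\label{b3}
2^{2R_2}\le k\,\N(Y_2|W)/E\le k(1+P_2').
\end{equation}

\subsection{Bounds (\ref{u1})--(\ref{u3})}
Bound (\ref{u1}) follows from (\ref{b3}) and the point-to-point converse.

If $a\le1$, then $aX_1+N_2$ and $S+\sqrt\nu G$ have the same law given $W$. Fact~1 gives $E\ge b+\nu$. If $a\ge1$, then $Y_1$ is a degraded version of $aX_1+N_2$. Data processing gives $E\ge\N(Y_1|W)\ge b/a^2$. With (\ref{b2}), this proves (\ref{u2}).

For any noisy output $T$, the chain rule gives
\begin{equation}\label{chain}
\N(T|m_2)=\frac{\N(S|m_2)\,\N(T|S,m_2)}{\N(S|T,m_2)}.
\end{equation}
Take $T=Y_2$. Then $\N(T|S,m_2)\ge1$, and linear estimation gives $\N(S|T,m_2)\le a^2+V$. Hence $D\ge a^22^{2R_1}/(a^2+V)$. On the other hand, (\ref{cv}), (\ref{b3}), and $V\le a^2P_1$ give
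\[
D\ge\frac{a^2P_1}{kV}\ge\frac{A}{k(a^2+V)}.
\]
These two estimates prove (\ref{u3}).

\subsection{Bound (\ref{u4})}
Let $a<1$ and $t\ge\nu$. Define the auxiliary output $T_t=S+X_2+\sqrt tG$. Jointly with the messages, $T_\nu$ has the law of $Y_2$. The linear estimation error of $S$ from $T_t$ is at most $V_t$. The two terms in the definition of $B$ are treated separately.

First let $\psi(t)=\N(T_t|m_2)$. By (\ref{b1}), (\ref{b2}), and (\ref{chain}),
\[
\psi(0)\ge\N(S|m_2,W)\ge b,\qquad \psi(\nu)\le D,\qquad \psi(t)\ge a^22^{2R_1}\,t/V_t.
\]
Concavity gives $\psi(\nu)\ge(1-\nu/t)\psi(0)+(\nu/t)\psi(t)$. This is (\ref{u4}) with $a^22^{2R_1}$ in place of $B$.

Next let $\chi(t)=\N(S+\sqrt tG|W)$, so that $\chi(0)\ge b$ and $\chi(\nu)=E$. Since $S$ and $X_2$ are independent given $W$,
\[
\frac n2\log\frac{\N(T_t|W)}{\chi(t)}=I(X_2;T_t|W)\le I(X_2;T_t|W,S)\le n\C(P_2'/t).
\]
The concavity of $\chi$ now gives
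\begin{equation}\label{conc}
E\ge\Big(1-\frac\nu t\Big)b+\frac{\nu\,\N(T_t|W)}{P_2'+t}.
\end{equation}
By Fact~1, the bound $\N(Y_2|W)\le\Sigma$, and (\ref{b3}),
\begin{equation}\label{Tt}
\N(T_t|W)\ge\N(Y_2|W)\,\frac{\Sigma+t-\nu}{\Sigma}\ge\frac{2^{2R_2}E}{k}\cdot\frac{\Sigma+t-\nu}{\Sigma}.
\end{equation}
Substitute (\ref{Tt}) and (\ref{cv}) in (\ref{conc}), and multiply by $D/E\ge1$. The result is
\[
D\ge(1-\nu/t)b+\nu A/(kV_t),
\]
which completes the proof of (\ref{u4}).

\subsection{Bound (\ref{u5})}
Let $J=aX_1+\sqrt tG$ with $0<t\le a^2$. Since $\N(S|m_1)\le a^2(1+u)$, Fact~1 gives $\N(J|m_1)\le a^2u+t$. Also,
\[
nR_2\le I(m_2;J,Y_2|m_1)\le h(J|m_1)-h(\sqrt tG)+h(Y_2-J)-h(N_2).
\]
The variance of $Y_2-J$ is at most $1+P_2+t$, and (\ref{u5}) follows.

\subsection{Proof of Lemma~\ref{l:upper2}}
The conditional variance of $Y_2$ given $W$ is $\Sigma'$. The variance of $\mathbb E[Y_2|W]$ is at most $(a\sqrt{P_1-P_1'}+\sqrt{P_2-P_2'})^2$. Hence (\ref{b2}) and (\ref{b3}) give $2^{2R_2}E\le\Sigma^*$.

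Now (\ref{r1}) follows from $a^22^{2R_1}=b\le\N(S|W)\le a^2(1+P_1')$, from (\ref{b3}), and from $E\ge b+\nu$. For (\ref{r2}), insert $\N(T_t|W)\ge2^{2R_2}E/k$ in (\ref{conc}) and divide by $2^{2R_2}E$.

\section{Achievable Rate and Gap Analysis for Unidirectional Cooperation}\label{a:relay}
Let $(R_1,R_2,P_1',P_2')$ satisfy Lemma~\ref{l:upper2}, and let $\xi\in[a^2,b]$. In (\ref{sig0}), give $aX_c$, $aX_{1p}$, and $X_{2p}$ the powers $a^2(1+P_1')-\xi$, $\xi-a^2$, and $P_2'$.

Encoder~1 applies Fact~2 twice for Receiver~1. It precodes $X_c$ against the $X_0$ term, treating $X_{1p}$ as noise. It then precodes $X_{1p}$ against both. Receiver~1 can decode these layers at rates $\frac12\log(a^2(1+P_1')/\xi)$ and $\frac12\log(\xi/a^2)$.

Receiver~2 first decodes $X_0$, which is possible at rate $\frac12\log(\Sigma^*/\Sigma')$. It can then decode the auxiliary codeword $U$ of $X_c$ at the message rate
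\[
I(U;Y_2,X_0)-I(U;X_0)=I(X_c;Y_2|X_0)=\tfrac12\log\frac{\Sigma'}{\xi+\nu+P_2'}=:r_c.
\]
This rate is also decodable at Receiver~1. Finally, Receiver~2 decodes $X_{2p}$ at rate $\C(P_2'/(\xi+\nu))$.

User~1 needs $\frac12\log(b/\xi)$ bits of the common layer. If this is at most $r_c$, the rest of that layer and $X_0$ can carry relayed bits, up to a total of $C_{21}$. Then $F=\min\{f_1,f_2\}$ is attainable, where
\[
f_1=k\,\frac{\xi+\nu+P_2'}{\xi+\nu},\qquad f_2=\frac{\xi\,\Sigma^*}{b(\xi+\nu)}.
\]
Choose the smallest $\xi\in[a^2,b]$ with $f_2\ge f_1$, or $\xi=b$ if there is none. In both cases $\frac12\log(b/\xi)\le r_c$, because $\Sigma^*\le k\Sigma'$.

If $f_2>f_1$, then $\xi=a^2$. If $f_2<f_1$, then $\xi=b$. In these two cases, (\ref{r1}) gives $F\ge2^{2R_2}$.

Suppose that $f_1=f_2$. Put $s=P_2'/\nu$ and $\theta=kb/\Sigma^*=\xi/(\xi+\nu+P_2')$. Then
\[
k/F=(1+s\theta)/(1+s).
\]
Let $\tau\ge1$ solve $\tau^2-\tau=s$. With $t=\nu\tau$, (\ref{r2}) reads $k2^{-2R_2}\ge(1+s\theta)/\tau^2$. Therefore
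\[
\frac{2^{2R_2}}{F}\le\frac{\tau^2}{\tau^2-\tau+1}\le\frac43,
\]
where the last inequality is $(\tau-2)^2\ge0$.

If $C_{21}=0$, then $\Sigma^*=\Sigma'$, so one may take $P_i'=P_i$. Since $\tau-1\le\sqrt s$, the ratio is then at most $1+\sqrt s/(1+s)\le1+P_2^{-1/2}$.

\section{Achievable Rate and Gap Analysis for Bidirectional Cooperation}\label{a:main}
\emph{Proof of Lemma~\ref{l:inner}.}
The codewords $X_{1p}$ and $X_{1z}$ carry the first two parts of $m_1$. The codeword $X_c$ carries the third part, together with $R_{2r}$ relayed bits of User~2. These three codebooks are independent and Gaussian. Encoder~2 applies Fact~2 with state $(1-\kappa)aX_{1z}$ and noise $aX_{1p}+N_2$. Let $U$ be its auxiliary variable, and let $I_0$ be the bin rate.

The variance of $Y_2-aX_c$ is $v=\xi+Q+(1-2\kappa)Z$. Thus
\begin{align*}
r_c&:=I(X_c;Y_2)=\C\Big(\frac{A-\xi-Z}{v}\Big)=\tfrac12\log\frac{\Sigma_0-2\kappa Z}{v},\\
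r_2&:=I(U;Y_2|X_c)-I_0=\tfrac12\log\frac{\xi+Q-\kappa^2Z}{\xi+\nu}.
\end{align*}
The condition $2\kappa Z\le Q$ means that $v\ge\xi+Z$. Hence $r_c\le r_u+r_r$. Set $R_{2r}=(r_c-r_u)^+$, which is at most $r_r\le C_{21}$.

Receiver~1 decodes $X_c$, $X_{1z}$, and $X_{1p}$ in this order. The three steps support the rates $r_u+r_r$, $r_z$, and $r_p$. By (\ref{split}), User~1 obtains $R_1$.

If $r_u\le r_c$, Receiver~2 decodes $X_c$ and then $U$. User~2 obtains $r_c-r_u+r_2$.

If $r_u>r_c$, nothing is relayed. Receiver~2 looks for the unique bin containing a codeword $U$ that is jointly typical with $Y_2$ and some $X_c$. By the packing lemma \cite{EGK}, a rate $R$ is decodable if
\[
R+I_0<I(U;Y_2|X_c),\qquad R+I_0+r_u<I(U,X_c;Y_2).
\]
User~2 again obtains $r_c-r_u+r_2$, provided that this number is positive. It equals $\frac12\log F$. \hfill$\blacksquare$

\medskip
\emph{Proof of Theorem~\ref{th:main}.}
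It must be shown that $2F\ge2^{2R_2}=\Sigma/D$ for some attainable $F$.

Two inequalities are used in Scenarios C--E. There, $D-b=\nu b/\xi$ and $B/b=(\xi+Z)/\xi$, so (\ref{u4}) becomes
\begin{equation}\label{Vlow}
V_t\ge\frac{(\xi+Z)\,t}{\xi+t}\qquad(t\ge\nu).
\end{equation}
Also, $V_t$ is the minimum over $\gamma$ of $A-2\gamma(A+c)+\gamma^2(A+P_2+2c+t)$. Taking $\gamma=1/g$ gives, for every $g>1$,
\begin{equation}\label{Vup}
g^2V_t\le(g-1)(gA-\Sigma)+gQ+t-\nu.
\end{equation}

\subsection{$Q\le0$}
With $t=1+P_2$, (\ref{u5}) gives $2^{2R_2}\le2(1+P_2+a^2u)$. The claim follows from (\ref{u1}) and Lemma~\ref{l:strong}.

\subsection{$D\ge b/a^2$}
Here $\xi+Q=1+P_2$, and (\ref{u3}) gives $Z\le V$. With $\kappa=0$,
\[
FD\ge\frac{(1+P_2)\Sigma_0}{1+P_2+V}.
\]
This is at least $\Sigma/2$, because
\[
2(1+P_2)\Sigma_0-\Sigma(1+P_2+V)=(1+P_2-c)^2.
\]

\subsection{$P_2\le\nu$}
Put $\omega=(\Sigma_0-2c)/\Sigma\in(0,1]$. With $\kappa=0$, the claim $2FD\ge\Sigma$ is equivalent to $Z\le\omega(\xi+Q)$.

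One has $\omega Q-V_\nu=(Q-c)^2/\Sigma\ge0$ and $Q\le2\nu$. Thus (\ref{Vlow}) at $t=\nu$ gives
\[
Z\le\omega Q(1+\xi/\nu)-\xi\le\omega Q+(2\omega-1)\xi\le\omega(\xi+Q).
\]

\subsection{$P_2>\nu$ and $Z\le Q$}
The choice $\kappa=\frac12$ is allowed, since $Z\le Q<2P_2$. Put
\[
v=\xi+Q,\qquad g=2-\frac Z{2v}\in(\tfrac32,2],\qquad
t_0=\frac g2(\xi+Z)-\xi=\frac Z2\Big(g-\frac\xi{2v}\Big)\ge0.
\]
By (\ref{F}), $2FD=g(A+Q-Z)$.

Take $t=\max\{\nu,t_0\}$. Then $t-\nu\le t_0$. The right side of (\ref{Vlow}) increases with $t$, so $V_t\ge2t_0/g$. Now (\ref{Vup}) gives
\[
(g-1)(gA-\Sigma)\ge(2g-1)t_0-gQ.
\]
Adding $g(g-1)(Q-Z)$ to both sides yields
\begin{align*}
(g-1)(2FD-\Sigma)&\ge(2g-1)t_0-g(2-g)Q-g(g-1)Z\\
&=Z\Big[\Big(g-\frac12\Big)\Big(g-\frac\xi{2v}\Big)-\frac{gQ}{2v}-g(g-1)\Big]
=\frac{Z\xi}{4v}\ge0.
\end{align*}

\subsection{$P_2>\nu$ and $Z>Q$}
Here $K>1$. Use $\kappa=\frac23$ and the pair
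\[
Z'=\tfrac34Q,\qquad \xi'=\max\{a^2,\ Z'/(K-1)\}.
\]
It is admissible, since $\xi'\le\xi$, $Z'<Z$, and $\xi'+Z'\le K\xi'$. Also $\kappa^2Z'=Q/3<P_2$ and $2\kappa Z'=Q$. Lemma~\ref{l:inner} gives
\[
F=\frac AB\cdot\frac{\xi'+2Q/3}{\xi'+\nu}.
\]
If $\xi'=a^2$, then $2F\ge A(Q+2a^2)/B\ge2^{2R_2}$ by (\ref{u3b}). Otherwise, with $r=\nu/Q\in(0,\frac12)$,
\begin{equation}\label{FE}
2F=\frac AB\cdot\frac{16K+2}{9+12r(K-1)}.
\end{equation}

To bound $\Sigma$, put
\[
g=\frac{32}{9(1+3r)(2-3r)}.
\]
Then $g(g-1)\ge1-r$, as the following two cases show.
\begin{itemize}
\item For $r\ge\frac1{12}$, use $(1+3r)(2-3r)\le\frac94$. This gives $g\ge\frac{128}{81}$ and $g(g-1)\ge\frac{6016}{6561}>\frac{11}{12}$.
\item For $r\le\frac1{12}$, use $(1+3r)(2-3r)\le\frac{35}{16}$. This gives $g\ge\frac{512}{315}>\frac{13}8$ and $g(g-1)>1$.
\end{itemize}
At $t=Z$, (\ref{Vlow}) gives $V_t\ge Z$. By (\ref{Vup}) and $Z>Q$,
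\[
(g-1)(gA-\Sigma)\ge(g^2-1)Z-gQ+\nu\ge Q(g^2-g-1+r)\ge0.
\]
Hence $\Sigma\le gA$.

Now take $t=\nu+Q/3$ in (\ref{u4b}). Then $1-\nu/t=1/(1+3r)$ and $P_2+t=4Q/3$, so
\[
\frac AB\,2^{-2R_2}\ge\frac1{gK(1+3r)}+\frac{3r}4=\frac{9(2-3r)}{32K}+\frac{3r}4.
\]
Multiplied by $16K+2$, the right side is at least
\[
\tfrac92(2-3r)+12rK+\tfrac32r=9+12r(K-1).
\]
By (\ref{FE}), $2F\ge2^{2R_2}$. \hfill$\blacksquare$

\section{Achievable Rate and Gap Analysis at High SNR}\label{a:high}
\subsection{Proof of Lemma~\ref{l:lattice}}
It may be assumed that $A-\xi>d$. Fix $\eta>0$ and apply Fact~3 with
\[
\ell_0=(1+\eta)(A-\xi),\quad
\ell_1=\ell_0\frac{\xi+Z}B,\quad
\ell_2=\ell_0\frac{\xi+Z}A,\quad
\ell_3=\ell_0\frac\xi A,\quad
\ell_4=(1+\eta)(\xi+\nu).
\]
Then $\Lambda_0\subseteq\Lambda_1\subseteq\Lambda_2\subseteq\Lambda_3$ and $\Lambda_1\subseteq\Lambda_4$. Write $\mathcal L_{ij}=\Lambda_j\cap\mathcal V_i$. The limiting rates of $\mathcal L_{01}$, $\mathcal L_{12}$, $\mathcal L_{23}$, and $\mathcal L_{14}$ are $r_u$, $r_r$, $r_z$, and $\frac12\log\frac{A-\xi}d$.

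\emph{Encoding.} User~1 maps its three message parts to a Gaussian codeword $X_{1p}$ of power $\xi/a^2-1$, a point $\lambda_z\in\mathcal L_{23}$, and a point $\lambda_u\in\mathcal L_{01}$. User~2 maps its message to $\lambda\in\mathcal L_{14}$. Independent dithers $U_1$ and $U_2$, uniform on $\mathcal V_0$ and $\mathcal V_2$, are known to all nodes.

Encoder~1 sends $\lambda_z$ to Encoder~2, at rate $\min\{r_z,C_{12}\}$. Encoder~2 computes
\[
X_2=[\lambda-\lambda_z+U_2]\bmod\Lambda_2,\qquad
\lambda_r=[\lambda-\lambda_z+U_2-X_2]\bmod\Lambda_1\in\mathcal L_{12},
\]
and returns the carry $\lambda_r$, at rate $r_r\le C_{21}$.\footnote{If each of $n$ conference slots is limited to $C_{ij}$ bits, the two rounds are pipelined over many sub-blocks, with vanishing rate loss.} Encoder~1 transmits
\[
X_1=L/a+X_{1p},\qquad L=[\lambda_u+\lambda_r+\lambda_z+U_1]\bmod\Lambda_0.
\]
The vectors $L$ and $X_2$ are uniform on $\mathcal V_0$ and $\mathcal V_2$. Since $\ell_0+\xi-a^2\le(1+\eta)a^2P_1$ and $\ell_2\le(1+\eta)P_2$, both power constraints hold within a factor $1+\eta+o(1)$.

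\emph{Receiver 2.} By construction,
\[
Y_2-U_1-U_2\equiv\lambda+aX_{1p}+N_2\pmod{\Lambda_1}.
\]
Averaged over the codebook, the noise is white Gaussian with variance $\xi+\nu<\ell_4$. Quantization to $\Lambda_4$ and reduction modulo $\Lambda_1$ therefore recover $\lambda$.

\emph{Receiver 1.} One has $aY_1=L+N'$, where $N'$ is white Gaussian with variance $\xi$ and is independent of $L$. With $\gamma=\ell_0/(\ell_0+\xi)$,
\[
\gamma aY_1-U_1\equiv\lambda_u+\lambda_r+\lambda_z+(\gamma-1)L+\gamma N'\pmod{\Lambda_0}.
\]
The noise has limiting variance $\ell_0\xi/(\ell_0+\xi)<\ell_3$. Quantization to $\Lambda_3$ recovers $\lambda_u+\lambda_r+\lambda_z$ modulo $\Lambda_0$. Successive reduction modulo $\Lambda_2,\Lambda_1,\Lambda_0$, subtracting each result in turn, gives $\lambda_z,\lambda_r,\lambda_u$. The receiver then removes $L$ and decodes $X_{1p}$ at any rate below $r_p$.

The error probability vanishes on average, and hence for some fixed dithers and codebook. Together with (\ref{split}), this proves the lemma.

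\subsection{Proof of Theorem~\ref{th:high}}
Let $(R_1,R_2,c)$ satisfy Lemma~\ref{l:upper}. In all three cases, the bound $\Sigma\le(a\sqrt{P_1}+\sqrt{1+P_2})^2$ is used.

\emph{Case (a).} Here $\Sigma\le(1+\varepsilon)^2(1+P_2)$. It suffices to attain $(1+P_2)/D$. If $Q\le0$, this follows from Lemma~\ref{l:strong} and $D\ge1$. Otherwise, use the pair (\ref{match}) with $\kappa=0$. Since $\xi+Q+Z\le\Sigma_0$, (\ref{F}) gives $F\ge(\xi+Q)/D\ge(1+P_2)/D$.

\emph{Case (b).} Since $V\le1+P_2$, (\ref{u3}) gives
\begin{equation}\label{h1}
B/P_2\le(1+\varepsilon^2)D.
\end{equation}
If $a<1$, take $t=\nu/\varepsilon\le\varepsilon P_2$ in (\ref{u4}). Since $V_t\le P_2+t\le(1+\varepsilon)P_2$,
\begin{equation}\label{h2}
D\ge(1-\varepsilon)(b+\nu B/P_2).
\end{equation}
Choose the pair as follows.
\begin{itemize}
\item If $a\ge1$, take $\xi=a^2$ and $\xi+Z=\min\{P_2,Ka^2\}$. Then $d=\max\{B/P_2,\ b/a^2\}$.
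\item If $a<1$, take $\xi+Z=y:=\min\{P_2,B\}$ and $\xi=\max\{a^2,y/K\}$. Then $d=\max\{B/y,\ b+\nu B/y\}$, which equals $b+\nu$ when $y=B$.
\end{itemize}
Since $P_2\ge a^2$, both pairs satisfy the conditions of Lemma~\ref{l:lattice}. By (\ref{u2}), (\ref{h1}), and (\ref{h2}), $d\le D/(1-\varepsilon)$. Moreover, $A-\xi\ge(1-\varepsilon^2)a^2P_1$ and $\Sigma\le(1+\varepsilon)^2a^2P_1$. For $F=(A-\xi)/d$, it follows that
\[
\frac{2^{2R_2}}F=\frac{\Sigma}{A-\xi}\cdot\frac dD\le\frac{1+\varepsilon}{(1-\varepsilon)^2}\le2^{2\Delta}.
\]

\emph{Case (c).} Here $Q\le0$. With $t=\varepsilon a^2$, (\ref{u5}) gives $2^{2R_2}\le(1+\varepsilon)a^2(u+\varepsilon)$. Also $2^{2R_2}\le\Sigma\le(1+\varepsilon)^2a^2P_1$. Hence
\[
2^{2R_2}\le(1+\varepsilon)^2a^2u',\qquad u'=\min\{P_1,u+\varepsilon\}.
\]
Apply Lemma~\ref{l:strong} at the rate $R_1'=\frac12\log\frac{1+P_1}{1+u'}\ge R_1-\frac12\log(1+\varepsilon)$. By the last display and (\ref{u1}), User~2 loses at most $\log(1+\varepsilon)$ bits. Both losses are at most $\Delta$.

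\end{document}
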